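\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\four}{\mathbf{4}}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the spaces of bi-orders of \\ finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	In this paper, we ask which topological spaces occur as the space $\BO(G)$ of bi-invariant total orders of a finitely generated group $G$. We first prove that, for every nonempty compact metrizable totally disconnected space $X$, there are continuum many two-generator groups $G$ for which $\BO(G)$ consists of exactly four disjoint copies of $X$. We then show that the factor four cannot be avoided when $G$ is not cyclic and either $\BO(G)$ is countable or the abelianization of $G$ has rank one. This gives the complete list of countable spaces of bi-orders of finitely generated groups: a countable compact Hausdorff space with more than two points is on the list if and only if the size of its last nonempty Cantor--Bendixson derivative is divisible by four. Finally, we determine the possible scattered parts of $\BO(G)$ for arbitrary finitely generated groups. In particular, every countable ordinal is the Cantor--Bendixson rank of the space of bi-orders of a two-generator group.
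\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Counting the ways in which a group can be ordered is a classical theme in the theory of ordered groups (see \cite{BR77,lF63,KM96}). The subject took a topological turn with the work of A.~S. Sikora~\cite{aS04}, who showed that the invariant orders of a countable group form a compact, metrizable, and totally disconnected space. For left-invariant orders, the small spaces are well understood. V.~M. Tararin classified the groups with finitely many left orders (see~\cite{KM96}), and P.~A. Linnell~\cite{pL11} proved that every other left-orderable group has uncountably many.
\smallskip

Our concern here is with \emph{bi-orders}, that is, total orders invariant under multiplication on both sides. We write $\BO(G)$ for the space of bi-orders of a group $G$. Linnell's dichotomy fails for these spaces: already in 1971, R.~N. Buttsworth~\cite{rB71} had found groups with a countable infinity of bi-orders. This raises the problem of deciding which countable spaces occur and, more generally, how complicated the scattered part of $\BO(G)$ can be. We solve this problem for finitely generated groups.
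\smallskip

The closest earlier result is due to W. Kazmi~\cite{wK23}. Generalizing Buttsworth's construction, he produced, for each integer $n \ge 2$, a countable group whose space of bi-orders is countable and has Cantor--Bendixson rank $n$. Groups with finitely many bi-orders were studied by V. Dlab~\cite{vD68} and N.~Ya. Medvedev~\cite{nM99}, among others. As for finitely generated groups, $\BO(\zz^r)$ is a Cantor set when $r \ge 2$~\cite{aS04}, and A. Navas and C. Rivas~\cite{NR10} proved that the space of bi-orders of Thompson's group $F$ is made of eight isolated points and four Cantor sets. They also observed that a non-abelian finitely generated bi-orderable group has at least four bi-orders.
\smallskip

Let $\four$ denote the discrete space with four points. Our main results are the following.

\begin{maintheorem*} \hfill
	\begin{enumerate}
		\item For every nonempty compact metrizable totally disconnected space $X$, there are continuum many pairwise non-isomorphic two-generator groups $G$ with $\BO(G) \cong X \times \four$.
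		\smallskip

		\item A nonempty countable compact Hausdorff space is homeomorphic to $\BO(G)$ for some finitely generated group $G$ if and only if it has at most two points or the number of points in its last nonempty Cantor--Bendixson derivative is divisible by four.
	\end{enumerate}
\end{maintheorem*}

Part~(1) is Theorem~\ref{thm:realization} and part~(2) is Theorem~\ref{thm:countable}. Multiples of four are familiar from the study of solvable groups with finitely many bi-orders (see~\cite{BR77}), so the interest of part~(2) lies in the infinite spaces. We also characterize the spaces of bi-orders of finitely generated groups whose abelianization has rank one (Theorem~\ref{thm:rank one}), and the scattered parts of $\BO(G)$ for all finitely generated groups (Theorem~\ref{thm:scattered}). As a consequence, two generators suffice to reach every countable Cantor--Bendixson rank (Corollary~\ref{cor:ranks}).
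\smallskip

Embedding a countable group in a finitely generated one can create new bi-orders in abundance. For instance, a bi-orderable group that maps onto $\zz^2$ has uncountably many. The main task is therefore to achieve finite generation while keeping track of \emph{all} bi-orders. We encode $X$ in a countable field $K \subseteq \rr$ (Section~\ref{sec:fields}) and work inside a large group $D$ of differentiable homeomorphisms of the line that are piecewise projective over $K$. All sufficiently rich perfect subgroups of $D$ turn out to have the same space of bi-orders (Section~\ref{sec:projective}). The central step is Theorem~\ref{thm:embedding}: every countable subset of $D$ lies in a perfect subgroup generated by the integer translates of one element.
\smallskip

Several ingredients are borrowed. Section~\ref{sec:fields} is a variant of T.~C. Craven's realization theorem for spaces of orderings of fields~\cite{tC75}. Ordering homeomorphisms by their first nontrivial germ goes back to C.~G. Chehata~\cite{cC52}, and well-ordered sets of breakpoints were used by Dlab~\cite{vD68} in the piecewise linear setting. Piecewise projective maps of class $C^1$ were studied by P. Greenberg~\cite{pG87}. We also use G. Higman's simplicity argument~\cite{gH54}, J.~N. Mather's infinite repetition trick~\cite{jM71}, and the spacing device of B.~H. Neumann and H. Neumann~\cite{NN59}. We prove the versions that we need.

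\bigskip
\section{Notation and Background}
\label{sec:background}

We write $\nn = \{1,2,\dots\}$ and $\nn_0 = \nn \cup \{0\}$. Our convention for commutators is $[x,y] = xyx^{-1}y^{-1}$, and $G'$ is the commutator subgroup of a group $G$. The group $G$ is \emph{perfect} if $G' = G$. Maps are composed from right to left.

\subsection{Stone Spaces}

By a \emph{Stone space} we always mean a compact, metrizable, and totally disconnected space. Such a space has only countably many clopen subsets. The discrete spaces with two and four points are denoted by $\two$ and $\four$.

The Cantor--Bendixson derivatives $Z^{(\alpha)}$ of a space $Z$ are obtained by repeatedly deleting isolated points and taking intersections at limit ordinals. The \emph{Cantor--Bendixson rank} of $Z$ is the least $\alpha$ with $Z^{(\alpha)} = Z^{(\alpha+1)}$. The \emph{scattered part} of a Stone space is the set of points that have a countable neighborhood. It is countable and open, and its complement is the largest closed subset without isolated points.

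Every countable compact Hausdorff space $Z$ is a Stone space. If $Z$ is nonempty, then it has a last nonempty derivative $Z^{(\alpha)}$, which is finite. We call $(\alpha, |Z^{(\alpha)}|)$ the \emph{type} of $Z$. By the theorem of S. Mazurkiewicz and W. Sierpi\'nski~\cite{MS20}, the type determines $Z$ up to homeomorphism, and every pair $(\alpha,n)$ with $\alpha$ a countable ordinal and $n \in \nn$ is a type.

\subsection{Ordered Groups}

We identify a bi-order $\prec$ of a group $G$ with its positive cone $P = \{g : g \succ 1\}$. Thus, bi-orders are the conjugation-invariant sets $P$ satisfying $PP \subseteq P$ and $G \setminus \{1\} = P \sqcup P^{-1}$. They form a closed subspace $\BO(G)$ of $\{0,1\}^G$, which is a Stone space when $G$ is countable.

Fix a bi-order and set $|g| = \max\{g, g^{-1}\}$. A subgroup $C$ is \emph{convex} if $g \in C$ and $|f| \preceq |g|$ imply $f \in C$. The convex subgroups form a chain. For $g \neq 1$, let $C(g)$ be the smallest convex subgroup containing $g$, and let $C^-(g)$ be the largest one not containing $g$. We write $f \ll g$ when $f \in C^-(g)$. The following facts are standard (see \cite[Chapter~IV]{lF63}); the first comes from H\"older's theorem.
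\begin{enumerate}
	\item[(O1)] The commutator subgroup of $C(g)$ is contained in $C^-(g)$.
	\smallskip

	\item[(O2)] $kC(g)k^{-1} = C(kgk^{-1})$ for all $k \in G$. In particular, $\ll$ is invariant under conjugation, and the centralizer of $g$ normalizes $C(g)$.
	\smallskip

	\item[(O3)] For $f,g \neq 1$, we have $f \ll g$ if and only if $g \notin C(f)$. The relation $\ll$ is transitive, and if $f \ll g$, then $gf$ has the same sign as $g$.
	\smallskip

	\item[(O4)] Let $H$ be a normal subgroup of $G$. The bi-orders of $G$ in which $H$ is convex correspond homeomorphically to the pairs formed by a $G$-invariant bi-order of $H$ and a bi-order of $G/H$. In particular, $G/H$ is torsion-free when $H$ is convex.
\end{enumerate}

For $P \in \BO(G)$, the smallest convex subgroup containing $G'$ is
\[
	H(P) := \{g \in G : |g| \preceq k \text{ for some } k \in G'\}.
\]

\begin{lemma} \label{lem:top}
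	If $G$ is a nontrivial finitely generated group and $P \in \BO(G)$, then $G/H(P) \cong \zz^r$ for some $r \ge 1$.
\end{lemma}

\begin{proof}
	The quotient is finitely generated, abelian, and torsion-free. Since the convex subgroups form a chain, $G = C(g)$ for some member $g$ of a finite generating set. By (O1), we have $G' \subseteq C^-(g)$, and so $H(P) \subseteq C^-(g) \neq G$.
\end{proof}

\bigskip
\section{Field-Theoretic Considerations}
\label{sec:fields}

For a field $K$, let $\Sigma(K)$ be the set of all $S \subseteq K^\times$ such that
\[
	K^\times = S \sqcup (-S), \qquad S + S \subseteq S, \qquad \text{and} \qquad s^2 S \subseteq S \ \text{ for all } s \in K^\times.
\]
It is a closed subspace of $\{0,1\}^K$. Its members containing $1$ are the semiorderings of $K$ in the sense of A. Prestel~\cite{aP84}, with $0$ removed. The purpose of this section is to prescribe $\Sigma(K)$.

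Let $X$ be a nonempty Stone space, and let $\mathcal{R}(X)$ be the ring of locally constant functions $X \to \rr$. Subfields of $\mathcal{R}(X)$ are understood to contain the constant function $1$. The nonzero elements of such a subfield $K$ vanish nowhere. Hence evaluation at any $x \in X$ embeds $K$ in $\rr$, and
\[
	S_x := \{a \in K : a(x) > 0\}
\]
belongs to $\Sigma(K)$.

\begin{lemma} \label{lem:criterion}
	Let $K$ be a subfield of $\mathcal{R}(X)$ with the following properties.
	\begin{enumerate}
		\item Each everywhere positive element of $K$ is a sum of squares in $K$.
		\smallskip

		\item For each clopen $U \subseteq X$, some $\xi_U \in K$ satisfies $0 < \xi_U < 1$ on $U$ and $\xi_U < -1$ on $X \setminus U$.
	\end{enumerate}
	Then $(x, \pm) \mapsto \pm S_x$ is a homeomorphism $X \times \two \to \Sigma(K)$.
\end{lemma}

\begin{proof}
	The map is continuous because the elements of $K$ are locally constant. It is injective because the element $1$ detects the sign and the elements $\xi_U$ separate points. By compactness, it suffices to show that each $S \in \Sigma(K)$ containing $1$ has the form $S_x$.

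	For $a \in K^\times$, let $U(a)$ be the clopen set on which $a$ is positive. If $U(a) = U(b)$, then $a/b$ and $b/a$ are sums of squares, and so $a \in S$ if and only if $b \in S$. Set $\mathcal{U} := \{U(a) : a \in S\}$. Since $-1 \notin S$, the empty set is not in $\mathcal{U}$. If $U,V \in \mathcal{U}$, then $\xi_U, \xi_V \in S$, and so
	\[
		U \cap V = U(\xi_U + \xi_V) \in \mathcal{U}.
	\]
	As $X$ is compact, some point $x$ lies in every member of $\mathcal{U}$. This means that $S \subseteq S_x$, which forces $S = S_x$.
\end{proof}

\begin{example} \label{ex:number fields}
	Let $K$ be a number field with $r \ge 1$ real embeddings, viewed as a field of functions on the set $X$ of these embeddings. Condition~(2) holds because $K$ is dense in $\rr^r$. Condition~(1) is classical, and it can be seen as follows. If $a$ is everywhere positive, then $-a$ has no positive conjugate, and so $\nn_0[-a] = \zz[-a]$ by \cite[Lemma~3.1]{CG22}. Write $-1$ as a polynomial in $-a$ with coefficients in $\nn_0$ and separate the odd and even powers. This gives $a\sigma_1 = 1 + \sigma_0$, where $\sigma_0$ and $\sigma_1$ are sums of squares. Hence $a = (1+\sigma_0)\sigma_1/\sigma_1^2$ is a sum of squares. We conclude that $|\Sigma(K)| = 2r$.
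\end{example}

The constant $\gamma$ in the next proposition will be used only to tell groups apart.

\begin{prop} \label{prop:field}
	For every nonempty Stone space $X$ and every transcendental $\gamma \in \rr$, there is a countable subfield $K$ of $\mathcal{R}(X)$ that contains the constant function $\gamma$ and satisfies both conditions of Lemma~\ref{lem:criterion}. In particular, $\Sigma(K) \cong X \times \two$.
\end{prop}

\begin{proof}
	For each of the countably many clopen sets $U$, choose real numbers $\alpha_U \in (0,1)$ and $\beta_U < -1$ so that all of them together are algebraically independent over $\qq(\gamma)$. Let $\xi_U$ equal $\alpha_U$ on $U$ and $\beta_U$ on $X \setminus U$. Let $E$ be the field of real numbers that are algebraic over the field generated by $\gamma$ and all the $\alpha_U$ and $\beta_U$. The $E$-valued functions in $\mathcal{R}(X)$ form a countable ring $\mathcal{R}_0$.

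	At each point of $X$, the values of $\gamma$ and the $\xi_U$ are algebraically independent over $\qq$. Hence every nonzero rational polynomial in these functions vanishes nowhere, and is therefore invertible in $\mathcal{R}_0$. So the functions lie in a subfield of $\mathcal{R}_0$. By Zorn's Lemma, they lie in a maximal subfield $K$ of $\mathcal{R}_0$.

	Suppose that $a \in K$ is everywhere positive but is not a square in $K$. Its pointwise positive square root $\sqrt{a}$ belongs to $\mathcal{R}_0$. The ring $K[\sqrt{a}]$ is a nonzero homomorphic image of the field $K[T]/(T^2 - a)$, so it is a field properly containing $K$. This contradicts maximality, and so condition~(1) holds. Condition~(2) holds by construction.
\end{proof}

\bigskip
\section{Piecewise Projective Groups}
\label{sec:projective}

Throughout this section, $K$ is a countable subfield of $\rr$.

\subsection{The Ambient Group}

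A map defined on a compact interval is \emph{$K$-projective} if it has the form $x \mapsto (ax+b)/(cx+d)$, with $a,b,c,d \in K$ and $ad - bc = 1$, and has no pole in the interval. Its derivative at a point $x \in K$ is $(cx+d)^{-2}$, a square in $K^\times$.

Let $D$ be the set of increasing homeomorphisms $f$ of $\rr$ with the following two properties.
\begin{enumerate}
	\item[(D1)] At every point, $f$ has a finite positive derivative. The derivative need not be continuous.
	\smallskip

	\item[(D2)] There is a nonempty compact set $B \subseteq K$, well ordered by the usual order of $\rr$, such that $f$ is the identity outside $[\min B, \max B]$ and is $K$-projective on $[b,b^+]$ for each $b \in B \setminus \{\max B\}$. Here $b^+$ is the successor of $b$ in $B$.
\end{enumerate}
We call $B$ a \emph{break set} of $f$. Each point of $[\min B, \max B)$ lies in some $[b,b^+)$. Therefore $f$ is $K$-projective on a right neighborhood of every real number. In particular, $f(K) = K$, and $f'(p)$ is a square in $K^\times$ for every $p \in K$.

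If $B_f$ and $B_g$ are break sets of $f,g \in D$, then $f(B_f)$ is a break set of $f^{-1}$ and $B_g \cup g^{-1}(B_f)$ is a break set of $fg$. Property (D1) also passes to inverses and products. Hence $D$ is a group. Its elements with a finite break set form a countable subgroup, which we denote by $\Gamma$. The translation
\[
	t(x) := x+1
\]
normalizes $D$. We write $\supp f$ for the closure of the set of points moved by $f$; it is compact when $f \in D$. For a subgroup $N$ of $D$ and an open interval $I$, possibly unbounded, we set $N_I := \{f \in N : \supp f \subseteq I\}$.

\begin{lemma} \label{lem:interpolation}
	Let $I$ be an open interval, let $p_1 < \dots < p_n$ and $q_1 < \dots < q_n$ be points of $K \cap I$, and let $s_1, \dots, s_n \in K$ be positive. Then some $f \in \Gamma_I$ satisfies $f(p_i) = q_i$ and $f'(p_i) = s_i^2$ for every $i$. If a $K$-projective map on some $[p_i, p_{i+1}]$ has the prescribed values and derivatives at both endpoints, then $f$ can be chosen to extend it.
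\end{lemma}

\begin{proof}
	Add points $p_0 = q_0$ and $p_{n+1} = q_{n+1}$ of $K \cap I$ to the left and to the right of all the given points, and set $s_0 = s_{n+1} = 1$. We let $f$ be the identity outside $[p_0, p_{n+1}]$. It remains to define $f$ on each $[p_i,p_{i+1}]$ on which no map has been prescribed.

	For $x_0 < x_1$ and $y_0$ in $K$, and for positive $\sigma_0, \sigma_1 \in K$, the map
	\[
		x \longmapsto y_0 + \frac{\sigma_0^2 (x - x_0)}{1 + \big(\frac{\sigma_0}{\sigma_1} - 1 \big) \frac{x - x_0}{x_1 - x_0}}
	\]
	is $K$-projective on $[x_0,x_1]$, as its denominator is positive there and its determinant is the square $\sigma_0^2$. Its derivatives at $x_0$ and $x_1$ are $\sigma_0^2$ and $\sigma_1^2$, and its total increase is $\sigma_0 \sigma_1 (x_1 - x_0)$. Let $m$ be the midpoint of $[p_i,p_{i+1}]$, and set
	\[
		\sigma := \frac{q_{i+1} - q_i}{s_i(m - p_i) + s_{i+1}(p_{i+1} - m)}.
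	\]
	Use a map of the displayed form with parameters $(s_i, \sigma)$ on $[p_i,m]$, starting at the value $q_i$, and continue with one with parameters $(\sigma, s_{i+1})$ on $[m,p_{i+1}]$. The two derivatives agree at $m$, and the total increase is $q_{i+1} - q_i$.
\end{proof}

We record two direct consequences. Let $Y$ be a compact subset of an open interval $I$.
\begin{enumerate}
	\item[(I1)] For each nonempty open interval $I_0 \subseteq I$, some element of $\Gamma_I$ maps $Y$ into $I_0$.
	\smallskip

	\item[(I2)] For each compact $Y' \subseteq \rr$, some element of $\Gamma$ fixes $Y$ pointwise and maps $Y'$ into $I$.
\end{enumerate}
For (I2), prescribe the identity on an interval $[p_2,p_3] \subseteq I$ containing $Y$, choose $[p_1,p_4] \supseteq Y'$, and choose $q_1, q_4 \in I$.
\smallskip

Let $f \in D \setminus \{1\}$, and let $b$ be the least point of a break set such that $f$ is not the identity on $[b,b^+]$. Then $f$ is the identity on $(-\infty,b]$, and $b$ equals $\ell(f) := \min \supp f$. In particular, $\ell(f) \in K$. Property (D1) gives $f'(b) = 1$, so there is a unique $c(f) \in K^\times$ such that
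\[
	f(\ell(f) + x) = \ell(f) + \frac{x}{1 - c(f)x} \qquad \text{for all small } x \ge 0.
\]
We call $(\ell(f), c(f))$ the \emph{leading pair} of $f$.

\begin{lemma} \label{lem:leading}
	Let $f,g \in D \setminus \{1\}$.
	\begin{enumerate}
		\item The leading pair of $f^{-1}$ is $(\ell(f), -c(f))$. If $\ell(f) < \ell(g)$, then $fg$ and $gf$ have the same leading pair as $f$.
		\smallskip

		\item Suppose that $\ell(f) = \ell(g)$. If $c(f) + c(g) \neq 0$, then $fg$ has leading pair $(\ell(f), c(f) + c(g))$. Otherwise, $fg = 1$ or $\ell(fg) > \ell(f)$.
		\smallskip

		\item If $k \in D$ or $k = t^{\pm 1}$, then $kfk^{-1}$ has leading pair $\big(k(\ell(f)), \, c(f)/k'(\ell(f))\big)$.
		\smallskip

		\item For each $c \in K^\times$, some element of $\Gamma$ has leading pair $(0,c)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Parts (1) and~(2) hold because composing two maps of the form $x \mapsto x/(1-cx)$ adds their parameters. Part~(3) follows from the expansion $f(\ell(f) + x) = \ell(f) + x + c(f)x^2 + O(x^3)$, since $k$ is projective on a right neighborhood of $\ell(f)$. For~(4), use Lemma~\ref{lem:interpolation} to extend $x/(1-cx)$ from a short interval $[0,\delta]$ with $\delta \in K$ to an element of $\Gamma$, and then redefine this element to be the identity on $(-\infty,0]$.
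\end{proof}

\subsection{Infinite Products}

The reason for allowing infinite break sets is the following construction.

\begin{lemma} \label{lem:products}
	For each nonempty bounded open interval $I$, there exist $u \in \Gamma$ and a group homomorphism $\Theta \colon (D_I)^{\nn_0} \to D$ with the following properties.
	\begin{enumerate}
		\item $\Theta(g_0, g_1, \dots) = g_0 \cdot u \, \Theta(g_1, g_2, \dots) \, u^{-1}$.
		\smallskip

		\item For each $n \in \nn_0$, we have $u^{-n} \Theta(g_0,g_1, \dots) u^n = g_n r$, where $r$ commutes with every element of $D_I$.
		\smallskip

		\item All values of $\Theta$ are supported in one compact interval $Y$, and $u(Y) \subseteq (\sup I, \infty)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Choose $p < q < z$ in $K$ with $p < \inf I$ and $\sup I < q$. Set $y_0 := 1/(z-p)$ and $\delta := 1/(z-q) - y_0 > 0$. By Lemma~\ref{lem:interpolation}, some $u \in \Gamma$ satisfies
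	\[
		u(x) = z - \frac{z - x}{1 + \delta(z - x)} \qquad \text{for } x \in [p,z].
	\]
	Then $u(p) = q$, so the points $p_n := u^n(p)$ increase with $n \in \zz$. For $n \ge 0$, we have $z - p_n = 1/(y_0 + n\delta)$. Define $f = \Theta(g_0,g_1,\dots)$ to be $u^n g_n u^{-n}$ on $[p_n,p_{n+1}]$ for each $n \ge 0$, and to be the identity outside $[p,z)$. This is an increasing homeomorphism preserving each $[p_n,p_{n+1}]$.

	Each $g_n$ has a break set $B_n$ with $\{p,q\} \subseteq B_n \subseteq [p,q]$. The set $\{z\} \cup \bigcup_{n \ge 0} u^n(B_n)$ is compact and well ordered, and it is a break set of $f$. Near any point other than $z$, the map $f$ agrees with an element of $D$. For $x \in [p_n, p_{n+1}]$ with $n \ge 0$, we have
	\[
		\frac{y_0 + n\delta}{y_0 + (n+1)\delta} \le \frac{z - f(x)}{z - x} \le \frac{y_0 + (n+1)\delta}{y_0 + n\delta},
	\]
	and so $f'(z) = 1$. Thus, $f \in D$.

	It is clear from the definition that $\Theta$ is a homomorphism satisfying~(1), and that (3) holds with $Y = [p,z]$. Finally, $u^{-n}fu^n$ agrees with $g_n$ on $[p,q]$. So the element $r$ in~(2) fixes $[p,q]$ pointwise, and hence commutes with $D_I$.
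\end{proof}

From now on we set $J := (0,1)$, and we let $h \in \Gamma$ and $\Theta_J$ be the element and the homomorphism that Lemma~\ref{lem:products} provides for $J$. We also fix a nontrivial $f_0 \in \Gamma_J$ and put
\[
	e := \Theta_J(f_0, f_0^{-1}, f_0, f_0^{-1}, \dots).
\]
Parts (1) and~(3) of the lemma yield
\begin{equation} \label{eq:alternating}
	e \cdot heh^{-1} = f_0 \qquad \text{and} \qquad 1 \neq heh^{-1} \in D_{(1,\infty)}.
\end{equation}

\subsection{Admissible Subgroups}

We say that a subgroup $N$ of $D$ is \emph{admissible} if it is perfect and contains both $\Gamma$ and $e$. In Section~\ref{sec:fg} we will have little control over which other elements our groups contain, so we need to know that these elements do not affect the space of bi-orders. We start with Higman's argument.

\begin{lemma} \label{lem:simple}
	If $N$ is admissible, then $N_I$ is a non-abelian simple group for every nonempty open interval $I$. In particular, $N$ is simple.
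\end{lemma}

\begin{proof}
	Take $f \in N_I$ and write it as a product of commutators of elements of $N$. By (I2), some $k \in \Gamma$ fixes $\supp f$ pointwise and maps the supports of all these elements into $I$. Conjugation by $k$ fixes $f$, so $f \in (N_I)'$. Hence $N_I$ is perfect. It is nontrivial because it contains $\Gamma_I$.

	Let $M$ be a nontrivial normal subgroup of $N_I$, and take $x,y \in N_I$. A nontrivial element of $M$ moves some nonempty open subinterval of $I$ off itself. By (I1), a conjugate $g \in M$ of this element moves $\supp x \cup \supp y$ off itself. Then $gx^{-1}g^{-1}$ commutes with $x$ and $y$, and so $[x,y] = [[x,g],y] \in M$. Thus, $M$ contains $(N_I)' = N_I$.
\end{proof}

\begin{lemma} \label{lem:domination}
	Let $N$ be admissible, and fix any bi-order of $N$. If $f,g \in N \setminus \{1\}$ and $\ell(f) < \ell(g)$, then $g \ll f$.
\end{lemma}

\begin{proof}
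	We first treat the case of separated supports.
	\smallskip

	\noindent {\it Claim.} If $f,g \in N \setminus \{1\}$ and $\max \supp f < \min \supp g$, then $g \ll f$.
	\smallskip

	\noindent {\it Proof of Claim.} Set $N^- := N_{(-\infty,1)}$ and $N^+ := N_{(1,\infty)}$. These two groups commute with each other. After conjugating by an element of $\Gamma$, we can assume that $f \in N^-$ and $g \in N^+$.

	The conjugate elements $e$ and $heh^{-1}$ have the same sign, so \eqref{eq:alternating} gives $|heh^{-1}| \prec |f_0|$. Hence $C(f_0) \cap N^+$ is nontrivial. Since $f_0 \in N^-$, this subgroup is normal in $N^+$ by (O2). Lemma~\ref{lem:simple} now shows that $N^+ \subseteq C(f_0)$. As $N^+$ is perfect, (O1) gives $N^+ \subseteq C^-(f_0)$. In particular, $f_0 \notin C(g)$.

	By (O2) again, $C(g) \cap N^-$ is normal in the simple group $N^-$. It does not contain $f_0$, so it is trivial. Hence $f \notin C(g)$, which means that $g \ll f$. The claim is proved.
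	\smallskip

	Now suppose only that $\ell(f) < \ell(g)$. Slightly to the right of $\ell(f)$ there is a nonempty open interval $I$ such that $I$ and $f(I)$ are disjoint and both lie to the left of $\ell(g)$. Take a nontrivial $k \in N_I$. By the claim, $g \ll k$. The claim also applies to $k$ and $fkf^{-1}$, in one order or the other, and it shows that
	\[
		C(k) \neq C(fkf^{-1}) = fC(k)f^{-1}.
	\]
	Hence $f \notin C(k)$. Therefore $g \ll k \ll f$.
\end{proof}

\begin{prop} \label{prop:orders}
	Let $N$ be admissible. Then the assignment
	\[
		S \longmapsto P_S := \{f \in N \setminus \{1\} : c(f) \in S\}
	\]
	is a homeomorphism $\Sigma(K) \to \BO(N)$. If $t$ normalizes $N$, then every bi-order of $N$ is invariant under conjugation by $t$.
\end{prop}

\begin{proof}
	By parts (1) and~(2) of Lemma~\ref{lem:leading}, the set $P_S$ is closed under products and $N \setminus \{1\} = P_S \sqcup P_S^{-1}$. By part~(3), conjugating $f$ by an element of $D$ multiplies $c(f)$ by a square, while conjugating by $t$ leaves $c(f)$ unchanged. So $P_S$ is a bi-order, and it is $t$-invariant if $t$ normalizes $N$. The assignment is clearly continuous, and it is injective by part~(4). Since $\Sigma(K)$ is compact, only surjectivity remains to be proved.

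	Fix $P \in \BO(N)$. Suppose that $f,g \in N \setminus \{1\}$ have the same leading pair. Then $f^{-1}g = 1$ or $\ell(f^{-1}g) > \ell(f)$, and so $f^{-1}g \ll f$ by Lemma~\ref{lem:domination}. Hence $f$ and $g$ have the same sign. Suppose next that $c(g) = s^2 c(f)$ for some $s \in K^\times$. Lemma~\ref{lem:interpolation} provides $k \in \Gamma$ with $k(\ell(f)) = \ell(g)$ and $k'(\ell(f)) = s^{-2}$. Then $kfk^{-1}$ and $g$ have the same leading pair, and again $f$ and $g$ have the same sign.

	Thus, the sign of $f$ depends only on the class of $c(f)$ modulo squares. Set $S := \{c(f) : f \in P\}$. Then $P = \{f \neq 1 : c(f) \in S\}$. Since every element of $K^\times$ has the form $c(f)$, we also see that $K^\times = S \sqcup (-S)$ and that $S$ is stable under multiplication by nonzero squares. Finally, take $c_1, c_2 \in S$, and choose $f_1, f_2 \in \Gamma$ with leading pairs $(0,c_1)$ and $(0,c_2)$. Then $f_1f_2 \in P$ and $c_1 + c_2 \neq 0$, so $c_1 + c_2 = c(f_1f_2) \in S$. Hence $S \in \Sigma(K)$ and $P = P_S$.
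\end{proof}

\bigskip
\section{Finite Generation}
\label{sec:fg}

\subsection{An Embedding Theorem}

We keep the notation of Section~\ref{sec:projective}. One infinite product can store countably many elements of $D$, but it may survive in the abelianization of the group that it helps to generate. Writing it as a commutator introduces new generators, which raise the same problem. We end this regress by storing all of its stages in a single element, which then satisfies a commutator identity involving itself.

\begin{theorem} \label{thm:embedding}
	For every countable subset $\Lambda$ of $D$, there exists $a \in D$ such that the group $\langle t^n a t^{-n} : n \in \zz \rangle$ is perfect and contains $\Lambda$.
\end{theorem}

\begin{proof}
	We divide the proof into five steps.
	\smallskip

	\noindent \emph{Step 1: compressing supports.} Choose $\lambda \in \Gamma_{(0,3)}$ with $\lambda(2) = 1$, and set $L := \langle t, \lambda \rangle$. For each integer $m \ge 2$, the map $t^{m-2} \lambda t^{2-m}$ sends $(0,m)$ onto $(0,m-1)$. A power of $t$ sends any given compact set into some $(0,m)$. Hence every element of $D$ has an $L$-conjugate in $D_J$.
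	\smallskip

	\noindent \emph{Step 2: a uniform commutator formula.} For $g \in D_J$, the element $\hat g := \Theta_J(g,g,\dots)$ satisfies $\hat g = g \cdot h \hat g h^{-1}$, and so $g = [\hat g, h]$. All the elements $\hat g$ are supported in one compact interval. Choose $\kappa \in \Gamma$ mapping that interval into $J$, and define
	\[
		\mu \colon D_J \to D_J \qquad \text{by} \qquad \mu(g) := \kappa \hat g \kappa^{-1}.
	\]
	Then
	\begin{equation} \label{eq:uniform}
		g = [\kappa^{-1} \mu(g) \kappa, \, h] \qquad \text{for all } g \in D_J.
	\end{equation}

	\noindent \emph{Step 3: two identities.} Let $I$ be a bounded open interval containing $J$, $\supp h$, and $\supp \kappa$. Let $u$ and $\Theta$ be given by Lemma~\ref{lem:products} for $I$, and set
	\[
		\bar h := \Theta(h,h,\dots) \qquad \text{and} \qquad \bar \kappa := \Theta(\kappa, \kappa, \dots).
	\]
	Let $(g_n)_{n \in \nn_0}$ be any sequence in $D_J$, and let $w = \Theta(\mu(g_0), \mu(g_1), \dots)$. By Lemma~\ref{lem:products}(2), we have $u^{-n}wu^n = \mu(g_n) r$, where $r$ commutes with $\mu(g_n)$, $\kappa$, and $h$. So \eqref{eq:uniform} gives
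	\begin{equation} \label{eq:one entry}
		[\kappa^{-1} u^{-n} w u^n \kappa, \, h] = g_n \qquad \text{for all } n \in \nn_0.
	\end{equation}
	Since $\Theta$ is a homomorphism, we can also apply \eqref{eq:uniform} in all coordinates at once, which gives
	\begin{equation} \label{eq:all entries}
		[\bar \kappa^{-1} w \bar \kappa, \, \bar h] = \Theta(g_0, g_1, \dots).
	\end{equation}

	\noindent \emph{Step 4: a perfect group.} By Step~1, there is a sequence $(g_n)_{n \in \nn_0}$ in $D_J$ that contains an $L$-conjugate of each element of $\Lambda$. Set
	\[
		v := \Theta(\mu(g_0), \mu(g_1), \dots) \qquad \text{and} \qquad A := \{\lambda, h, \kappa, u, \bar h, \bar \kappa, v\}.
	\]
	For each $x \in A$, choose an $L$-conjugate $x^* \in D_J$ of $x$, and set
	\[
		w_x := \Theta\big(\mu(x^*), \mu^2(x^*), \mu^3(x^*), \dots\big),
	\]
	where $\mu^n$ is the $n$-th iterate of $\mu$. Let $A^+ := A \cup \{w_x : x \in A\}$, which is a finite subset of $D$. Let $N$ be the subgroup of $D$ generated by the conjugates of the elements of $A^+$ under the powers of $t$. Both $N$ and $N'$ are normalized by $t$ and by $\lambda \in N$, and hence by $L$.

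	Applying \eqref{eq:one entry} with $w = v$, we find that every $g_n$ lies in $N$. Therefore $\Lambda \subseteq N$.

	Now fix $x \in A$, and apply Step~3 to the sequence $(x^*, \mu(x^*), \mu^2(x^*), \dots)$, for which $w = w_x$. Identity~\eqref{eq:one entry} with $n = 0$ gives
	\[
		x^* = [\kappa^{-1} w_x \kappa, \, h] \in N',
	\]
	and so $x \in N'$. Identity~\eqref{eq:all entries} and Lemma~\ref{lem:products}(1) give
	\[
		x^* \cdot u w_x u^{-1} = \Theta\big(x^*, \mu(x^*), \mu^2(x^*), \dots\big) = [\bar \kappa^{-1} w_x \bar \kappa, \, \bar h] \in N'.
	\]
	Since $x^* \in N'$ and $u \in N$, it follows that $w_x \in N'$. Thus, $A^+ \subseteq N'$. Because $t$ normalizes $N'$, we conclude that $N = N'$.
	\smallskip

	\noindent \emph{Step 5: reduction to one element.} As $A^+$ is a finite subset of $N'$, there are $y_1, \dots, y_m \in N$ such that every element of $A^+$ is a product of commutators $[y_i,y_j]$ with $i \neq j$. Choose $d \in \nn$ so that all the $y_i$ are supported in $(-d/2, d/2)$, and set
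	\[
		a := \prod_{k=1}^m t^{2^k d} \, y_k \, t^{-2^k d} \in N \qquad \text{and} \qquad a_i := t^{-2^i d} \, a \, t^{2^i d}.
	\]
	The $k$-th factor of $a_i$ is a translate of $y_k$ supported in the open interval of length $d$ centered at $(2^k - 2^i)d$. If $i \neq j$, then $2^k - 2^i = 2^l - 2^j$ holds only when $k = i$ and $l = j$. So the only one of these intervals used by both $a_i$ and $a_j$ is the one centered at $0$, where they act as $y_i$ and $y_j$, respectively. It follows that $[a_i,a_j] = [y_i,y_j]$.

	The subgroup $\langle t^n a t^{-n} : n \in \zz \rangle$ of $N$ therefore contains $A^+$. Since it is normalized by $t$, it equals $N$.
\end{proof}

\subsection{Realization}

We can now prove the first part of the Main Theorem.

\begin{theorem} \label{thm:realization}
	For every nonempty Stone space $X$, there are continuum many pairwise non-isomorphic two-generator groups $G$ such that $G'$ is a non-abelian simple group, $G/G' \cong \zz$, and $\BO(G) \cong X \times \four$.
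\end{theorem}

\begin{proof}
	Fix a transcendental number $\gamma > 0$, and let $K$ be the field given by Proposition~\ref{prop:field}. We regard $K$ as a subfield of $\rr$ by evaluating at one point of $X$. Apply Theorem~\ref{thm:embedding} to the countable set $\Lambda = \Gamma \cup \{e\}$. The resulting group $N = \langle t^n a t^{-n} : n \in \zz \rangle$ is admissible, and so it is non-abelian and simple by Lemma~\ref{lem:simple}.

	Set $G := \langle a,t \rangle$. No nontrivial power of $t$ has compact support, so $G = N \rtimes \langle t \rangle$. Since $N$ is perfect, $G' = N$ and $G/G' \cong \zz$. For any $P \in \BO(G)$, Lemma~\ref{lem:top} shows that $G/H(P)$ is an infinite quotient of $G/N \cong \zz$, whence $H(P) = N$. Thus, $N$ is convex in every bi-order of $G$. By Proposition~\ref{prop:orders}, every bi-order of $N$ is $G$-invariant. So (O4) yields
	\begin{equation} \label{eq:space}
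		\BO(G) \cong \BO(N) \times \BO(\zz) \cong \Sigma(K) \times \two,
	\end{equation}
	and the last space is homeomorphic to $X \times \four$.
	\smallskip

	It remains to count isomorphism classes. Let $R(G)$ be the set of real numbers $\rho > 0$ for which there exist $f,g \in G \setminus \{1\}$ with the following property: for every bi-order of $G$ with $f \succ 1$ and all $m,n \in \nn$, the inequality $g^n \succ f^m$ holds if and only if $m/n < \rho$. A pair $(f,g)$ determines at most one $\rho$. So $R(G)$ is countable, and it depends only on the isomorphism class of $G$.

	Take $f,g \in \Gamma$ with leading pairs $(0,1)$ and $(0,\gamma)$. A bi-order of $G$ with $f \succ 1$ restricts on $N$ to $P_{S_x}$ for some $x \in X$. The element $c(f^{-m}g^n) = n\gamma - m$ is a constant function on $X$, and it lies in $S_x$ exactly when $m/n < \gamma$. Hence $\gamma \in R(G)$. The positive transcendental numbers cannot be covered by fewer than continuum many countable sets, so varying $\gamma$ produces continuum many isomorphism classes.
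\end{proof}

\begin{example} \hfill
	\begin{enumerate}
		\item The proof of \eqref{eq:space} works for every countable subfield $K$ of $\rr$. By Example~\ref{ex:number fields}, if $\alpha$ is a real algebraic number with $r$ real conjugates, then $K = \qq(\alpha)$ gives a two-generator group with exactly $4r$ bi-orders.
		\smallskip

		\item If $X$ is a convergent sequence together with its limit, then we obtain two-generator groups with a countable infinity of bi-orders, exactly four of which are not isolated.
	\end{enumerate}
\end{example}

\bigskip
\section{Classification}
\label{sec:classification}

\subsection{The Fourfold Symmetry}

A bi-order can be reversed on the whole group, and it can be reversed outside a convex normal subgroup. This is how Navas and Rivas obtain four bi-orders in \cite[Section~1.3]{NR10}. The convex subgroup depends on the order, so some care is needed to make the second operation continuous.

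\begin{prop} \label{prop:symmetry}
	Let $G$ be a finitely generated group that is not cyclic, and set
	\[
		W := \{P \in \BO(G) : G/H(P) \cong \zz\}.
	\]
	Then $W$ is open, contains the scattered part of $\BO(G)$, and is homeomorphic to $W_0 \times \four$ for some space $W_0$.
\end{prop}

\begin{proof}
	If $P \in \BO(G) \setminus W$, then $G/H(P) \cong \zz^r$ with $r \ge 2$ by Lemma~\ref{lem:top}. Keep the order on $H(P)$ and vary the order on the quotient. By (O4), this gives a subspace of $\BO(G)$ that contains $P$ and is homeomorphic to $\BO(\zz^r)$, which is a Cantor set~\cite{aS04}. Hence $P$ is not in the scattered part.

	Now take $P \in W$. The group $H(P)/G'$ is finitely generated, being a subgroup of $G/G'$. Choose $g_1, \dots, g_m \in H(P)$ generating $H(P)$ modulo $G'$, and choose $k \in G'$ with $k^{-1} \preceq g_i \preceq k$ for every $i$. These inequalities define an open neighborhood of $P$, and every $Q$ in this neighborhood satisfies $H(Q) \supseteq H(P)$. Since $G/H(P) \cong \zz$ and $G/H(Q)$ is infinite, $H(Q) = H(P)$. Therefore $W$ is open, and it is the disjoint union of the open sets $W_H := \{P \in W : H(P) = H\}$.

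	Fix $H$ with $W_H$ nonempty. Since $G$ is not cyclic, we can pick $f \in H \setminus \{1\}$, and we also pick $g \in G \setminus H$. The signs of $f$ and $g$ partition $W_H$ into four open sets. The maps
	\[
		P \longmapsto P^{-1} \qquad \text{and} \qquad P \longmapsto (P \cap H) \cup (P^{-1} \setminus H)
	\]
	keep $H$ convex and do not change absolute values or their comparisons inside $H$, up to reversal. So they do not change $H(P)$, and they are continuous involutions of $W_H$. The first changes the signs of both $f$ and $g$, while the second changes only that of $g$. Hence the four open sets are homeomorphic to one another. Taking the disjoint union over all $H$ completes the proof.
\end{proof}

\begin{theorem} \label{thm:rank one}
	For a nonempty topological space $Z$, the following are equivalent.
	\begin{enumerate}
		\item[(a)] $Z \cong \BO(G)$ for a non-cyclic finitely generated group $G$ whose abelianization has rank one.
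		\smallskip

		\item[(b)] $Z \cong \BO(G)$ for a two-generator group $G$ such that $G'$ is a non-abelian simple group and $G/G' \cong \zz$.
		\smallskip

		\item[(c)] $Z \cong X \times \four$ for a Stone space $X$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(c) $\Rightarrow$ (b) $\Rightarrow$ (a): The first implication is Theorem~\ref{thm:realization}, and the second is immediate.
	\smallskip

	(a) $\Rightarrow$ (c): By Lemma~\ref{lem:top}, the set $W$ of Proposition~\ref{prop:symmetry} is all of $\BO(G)$. So $Z \cong W_0 \times \four$, and $W_0$ is a Stone space because it is homeomorphic to a closed subset of $\BO(G)$.
\end{proof}

\subsection{Countable Spaces and Scattered Parts}

The remaining results need no hypothesis on the abelianization. The next theorem is the second part of the Main Theorem.

\begin{theorem} \label{thm:countable}
	For a nonempty countable compact Hausdorff space $Z$ of type $(\alpha,n)$, the following are equivalent.
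	\begin{enumerate}
		\item[(a)] $Z \cong \BO(G)$ for a finitely generated group $G$.
		\smallskip

		\item[(b)] $Z \cong \BO(G)$ for a group $G$ generated by at most two elements.
		\smallskip

		\item[(c)] Either $|Z| \le 2$ or $n$ is divisible by $4$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (c): A cyclic group has at most two bi-orders. If $G$ is not cyclic, then Proposition~\ref{prop:symmetry} gives $Z \cong W_0 \times \four$, because $Z$ is its own scattered part. Hence $Z^{(\alpha)} \cong W_0^{(\alpha)} \times \four$, and $n$ is divisible by $4$.
	\smallskip

	(c) $\Rightarrow$ (b): The trivial group has one bi-order and $\zz$ has two. If $4$ divides $n$, let $X$ be a countable compact Hausdorff space of type $(\alpha, n/4)$. Then $X \times \four$ has type $(\alpha,n)$, so it is homeomorphic to $Z$. Now apply Theorem~\ref{thm:realization}.
	\smallskip

	(b) $\Rightarrow$ (a): There is nothing to prove.
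\end{proof}

\begin{theorem} \label{thm:scattered}
	For a topological space $V$, the following are equivalent.
	\begin{enumerate}
		\item[(a)] $V$ is homeomorphic to the scattered part of $\BO(G)$ for a non-cyclic finitely generated group $G$.
		\smallskip

		\item[(b)] $V \cong Y \times \four$ for a countable locally compact Hausdorff space $Y$.
	\end{enumerate}
	When these conditions hold, $G$ can be chosen to be a bi-orderable two-generator group.
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b): The open set $W \cong W_0 \times \four$ of Proposition~\ref{prop:symmetry} contains the scattered part. So $V \cong Y \times \four$, where $Y$ is the set of points of $W_0$ with a countable neighborhood. The space $Y$ is homeomorphic to a countable open subset of $\BO(G)$, and hence it is locally compact and Hausdorff.
	\smallskip

	(b) $\Rightarrow$ (a): Let $Y^+ = Y \cup \{\infty\}$ be the one-point compactification of $Y$, with $\infty$ isolated if $Y$ is compact. Let $\mathcal{C}$ be a Cantor set, fix $z \in \mathcal{C}$, and set
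	\[
		X := (Y^+ \times \{z\}) \cup (\{\infty\} \times \mathcal{C}) \subseteq Y^+ \times \mathcal{C}.
	\]
	This is a nonempty Stone space whose scattered part is $Y \times \{z\}$. Now apply Theorem~\ref{thm:realization} to $X$.
\end{proof}

\begin{cor} \label{cor:ranks} \hfill
	\begin{enumerate}
		\item Every countable ordinal is the Cantor--Bendixson rank of $\BO(G)$ for some bi-orderable two-generator group $G$. For a successor ordinal, $\BO(G)$ can be chosen to be countable.
		\smallskip

		\item The number of isolated bi-orders of a non-cyclic finitely generated group is either $\aleph_0$ or a multiple of $4$, and all these values occur.
	\end{enumerate}
\end{cor}

\begin{proof}
	(1) The rank of a Stone space is the least ordinal at which the derivative of its scattered part is empty. So rank $\alpha \ge 1$ is obtained from Theorem~\ref{thm:scattered} by letting $Y$ be the space of ordinals less than $\omega^\alpha$, and rank $0$ by letting $Y$ be empty. A countable compact Hausdorff space of type $(\alpha,4)$ has rank $\alpha+1$, and it is realized by Theorem~\ref{thm:countable}.
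	\smallskip

	(2) Isolated points lie in the scattered part, so the restriction follows from Theorem~\ref{thm:scattered}. All the values are obtained by taking $Y$ discrete.
\end{proof}

When the abelianization of $G$ has rank at least two, our results describe the scattered part of $\BO(G)$ but not the way in which it accumulates on the rest of the space. Also, Theorem~\ref{thm:realization} cannot hold for finitely presented groups, since there are only countably many of them. We end with the two questions that this leaves.

\begin{question}
	Is $\BO(G)$ homeomorphic to a space of the form $X \times \four$ for every non-cyclic finitely generated group $G$?
\end{question}

\begin{question}
	Which countable spaces are spaces of bi-orders of finitely presented groups?
\end{question}

\bigskip
\end{document}
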